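\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\addvspace{\medskipamount}\par\noindent{\it Proof}.}
{\unskip\nobreak\hfill$\Box$\par\addvspace{\medskipamount}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A short proof of existence and uniqueness for scalar BSDEs with $L\exp{\left(\mu \sqrt{2\log{(1+L)}}\,\right)}$-integrable terminal values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Buckdahn, Hu and Tang \cite{BHT18} showed that a scalar backward stochastic differential equation (BSDE) with a Lipschitz generator is uniquely solvable, in a suitable class, when its data are $L\exp{(\mu \sqrt{2\log{(1+L)}}\,)}$-integrable with $\mu$ above a critical value. This note derives the whole theorem from the square-integrable theory and a single estimate, which is an instance of H\"older's inequality.

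\section{Introduction}

Fix $T>0$ and a $d$-dimensional Brownian motion $W$ on a complete probability space $(\Omega,\mathcal F,\mathbb P)$. We work with the augmented filtration $(\mathcal F_t)$ of $W$ and write $\E_t:=\E[\,\cdot\,|\mathcal F_t]$. The space $\mathcal S^2$ consists of the continuous adapted processes $Y$ with $\E\sup_{t\le T}|Y_t|^2<\infty$, and $\mathcal M^2$ of the predictable processes $Z$ with $\E\int_0^T|Z_t|^2dt<\infty$. A process is of class $(D)$ if its values at the stopping times $\tau\le T$ form a uniformly integrable family.

We study the equation
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T f(s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s,\quad t\in[0,T],
\end{equation}
also called BSDE $(\xi,f)$. The terminal value $\xi$ is real and $\mathcal F_T$-measurable. The generator $f:\Omega\times[0,T]\times\R\times\R^{1\times d}\to\R$ is predictable for each $(y,z)$, and for some constants $\beta\ge0$ and $\gamma>0$ it satisfies
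\begin{equation}\label{lip}
|f(t,y,z)-f(t,y',z')|\le\beta|y-y'|+\gamma|z-z'|.
\end{equation}
We put
$$
f_0(t):=f(t,0,0),\qquad A_t:=\int_0^t|f_0(s)|\,ds,\qquad \eta:=|\xi|+A_T .
$$

\begin{definition}
A solution of \eqref{bsde} is a predictable $\R\times\R^{1\times d}$-valued process $(Y,Z)$ for which, almost surely, $Y$ is continuous, $\int_0^T(|Z_s|^2+|f(s,Y_s,Z_s)|)\,ds$ is finite, and \eqref{bsde} holds.
\end{definition}

The only result on BSDEs that we use is the theorem of Pardoux and Peng \cite{PP90}: under \eqref{lip}, if $\E[|\xi|^2+\int_0^T|f_0(s)|^2ds]<\infty$, then \eqref{bsde} has exactly one solution in $\mathcal S^2\times\mathcal M^2$. The same conclusion holds when $\eta$ is bounded. Indeed, with $F_t:=\int_0^tf_0(s)\,ds$, the equation for $Y+F$ has the bounded terminal value $\xi+F_T$ and the generator $f(t,y-F_t,z)-f_0(t)$, which is bounded at $(y,z)=(0,0)$.

Let $\psi_\mu(x):=x\exp(\mu\sqrt{2\log(1+x)}\,)$ for $x\ge0$ and $\mu>0$. Hu and Tang \cite{HT18} constructed a solution when $\psi_\mu(\eta)$ is integrable for some $\mu>\gamma\sqrt T$. Buckdahn, Hu and Tang \cite[Theorem 2.5]{BHT18} proved that there is then exactly one solution for which $\psi_a(|Y|)$ is of class $(D)$ for some $a>0$. Their argument rests on two inequalities of \cite{HT18}, namely a Young-type inequality for $\psi_\mu$ and a bound on the exponential moments of a squared stochastic integral. It also uses the convexity, submultiplicativity and composition properties of $\psi_\mu$, the comparison theorem, and a two-parameter monotone approximation whose limit is identified as in \cite{BH06}.

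Fan and Hu \cite{FH19} later reached $\mu=\gamma\sqrt T$ by applying the It\^o--Tanaka formula to a test function that solves a nonlinear differential inequality; this method is developed further in \cite{FHT23}. The proof in \cite{FH19} keeps the monotone approximation for existence and the two inequalities of \cite{HT18} for uniqueness. O, Kim and Pak \cite{OKP19} use these two inequalities to reduce uniqueness to the theory of $L^1$ solutions. Ren, Touzi and Yang \cite{RTY18} solve Lipschitz BSDEs under an integrability condition that is uniform over a family of Girsanov measures. The existence results of \cite{HT18,BHT18,FH19} also cover continuous generators of linear growth. Such generators and the critical case lie outside \cite[Theorem 2.5]{BHT18}, and we do not treat them.

This note proves that theorem in full from one estimate for bounded data, Lemma \ref{key}, which contains a free H\"older exponent $k$. The point is to use the exponent $k$ at the level $e^{\mu^2k^2/2}$. When the data are truncated at these levels, the differences of consecutive solutions decay geometrically, and summing them gives both the solution and its class $(D)$ bound. When two solutions are stopped at levels of the same form, the same estimate shows that they agree. We need neither the two inequalities of \cite{HT18}, nor convexity or composition properties of $\psi_\mu$, nor a test function, a comparison theorem or a stability theorem.

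Cutting a function into layers and giving each layer its own exponent is the idea of Yano's extrapolation theorem \cite{Y51}. The linearization in Lemma \ref{key} is classical, see \cite{EPQ97}. Stopping a dominating martingale to obtain $Z$ comes from \cite{BH06}. In the uniqueness proof, stopping the two solutions and stepping backward in time come from \cite{BHT18}.

\section{Existence and uniqueness}

For $\lambda>0$ and $k=0,1,2,\dots$, define the levels
$$
N_k(\lambda):=e^{\lambda^2k^2/2}-1 .
$$
Since $\lambda\sqrt{2\log(1+N_k(\lambda))}=\lambda^2k$, we have
\begin{equation}\label{levels}
x\le e^{-\lambda^2k}\,\psi_\lambda(x)\quad\text{for }x\ge N_k(\lambda),
\qquad
N_k(\lambda)^{1/k}\le e^{\lambda^2k/2}\quad\text{for }k\ge1 .
\end{equation}

\begin{lemma}\label{key}
Let $U\in\mathcal S^2$ be an It\^o process such that
$$
dU_t=-g_t\,dt+V_t\,dW_t,\qquad |g_t|\le h_t+\beta|U_t|+\gamma|V_t|,
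$$
where $g$, $V$ and $h\ge0$ are predictable. Suppose that $\zeta:=|U_T|+\int_0^Th_s\,ds$ is bounded by a constant $N$. Then for every integer $k\ge1$ and every $t\in[0,T]$,
\begin{equation}\label{holder}
|U_t|\le e^{\beta T+k\gamma^2(T-t)/2}\,N^{1/k}\,(\E_t\zeta)^{1-1/k},
\end{equation}
the last factor being $1$ when $k=1$.
\end{lemma}

\begin{proof}
Write $g=\theta\,(h+\beta|U|+\gamma|V|)$ with $\theta$ predictable and $|\theta|\le1$. Then $g=\theta h+uU+Vv^\top$, where $u:=\theta\beta U/|U|$, $v:=\theta\gamma V/|V|$ and $0/0:=0$. Let $D$ be the stochastic exponential of $\int v\,dW$. Its $k$-th power is the stochastic exponential of $k\int v\,dW$ multiplied by $\exp(\frac{k(k-1)}2\int|v|^2ds)$, so
\begin{equation}\label{moment}
\left(\E_t\big[(D_T/D_t)^k\big]\right)^{1/k}\le e^{k\gamma^2(T-t)/2}.
\end{equation}
By Girsanov's theorem, $e^{\int_0^tu_rdr}U_t+\int_0^te^{\int_0^su_rdr}\theta_sh_s\,ds$ is a local martingale under $\mathbb Q:=D_T\cdot\mathbb P$. It is dominated by $e^{\beta T}(\sup_t|U_t|+N)\in L^2(\mathbb P)\subset L^1(\mathbb Q)$, so it is a $\mathbb Q$-martingale. Hence
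$$
|U_t|\le e^{\beta T}\,\E_t\big[(D_T/D_t)\,\zeta\big]\le e^{\beta T}N^{1/k}\,\E_t\big[(D_T/D_t)\,\zeta^{1-1/k}\big].
$$
H\"older's inequality and \eqref{moment} give \eqref{holder}.
\end{proof}

We first apply the lemma to construct a solution.

\begin{theorem}\label{existence}
Assume \eqref{lip}, and let $\E\psi_\mu(\eta)<\infty$ for some $\mu>\gamma\sqrt T$. Let $0<a<\sqrt{\mu^2-\gamma^2T}$, and let $M$ be the continuous martingale $M_t:=1+\E_t\psi_\mu(\eta)$. Then \eqref{bsde} has a solution $(Y,Z)$ such that, for some constant $K$,
\begin{equation}\label{bound}
\psi_a(|Y_t|)\le\psi_a(K)\,M_t,\quad t\in[0,T].
\end{equation}
In particular, $\psi_a(|Y|)$ is of class $(D)$.
\end{theorem}

\begin{proof}
{\it Truncation.} For $k\ge0$ write $N_k:=N_k(\mu)$, and set
$$
\xi^k:=\xi\,\one_{\{\eta<N_k\}},\qquad f^k(t,y,z):=f(t,y,z)-f_0(t)\,\one_{\{A_t\ge N_k\}} .
$$
Then
\begin{equation}\label{size}
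|\xi^k|+\int_0^T|f^k(s,0,0)|\,ds=|\xi^k|+A_T\wedge N_k\le\eta\wedge N_k .
\end{equation}
So BSDE $(\xi^k,f^k)$ has a solution $(Y^k,Z^k)\in\mathcal S^2\times\mathcal M^2$, and $(Y^0,Z^0)=(0,0)$ because $N_0=0$.

For $k\ge1$, Lemma \ref{key} applies to
$$
U^k:=Y^k-Y^{k-1},\qquad V^k:=Z^k-Z^{k-1},\qquad h^k:=|f_0|\,\one_{\{N_{k-1}\le A<N_k\}} .
$$
The variable $\zeta_k:=|U^k_T|+\int_0^Th^k_s\,ds$ is at most the left-hand side of \eqref{size}, and it vanishes on $\{\eta<N_{k-1}\}$. Thus $\zeta_k\le N_k$ and, by \eqref{levels}, $\zeta_k\le e^{-\mu^2(k-1)}\psi_\mu(\eta)$. Put $C:=e^{\beta T+2\mu^2}$ and $c:=(\mu^2-\gamma^2T-a^2)/2>0$. From \eqref{holder} and \eqref{levels} we get
\begin{eqnarray}
|U^k_t|&\le& e^{\beta T+(\gamma^2T+\mu^2)k/2}\left(e^{-\mu^2(k-1)}M_t\right)^{1-1/k}\nonumber\\
&\le& Ce^{-ck}M_t\exp\left(-\frac{a^2k}2-\frac{\log M_t}k\right)\nonumber\\
&\le& Ce^{-ck}M_t\,e^{-a\sqrt{2\log M_t}}.\label{geometric}
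\end{eqnarray}
The second line uses $(k-1)(1-1/k)\ge k-2$, and the third uses $x+y\ge2\sqrt{xy}$. By continuity, \eqref{geometric} holds almost surely for all $k$ and $t$ at once.

\smallskip
{\it The process $Y$.} By \eqref{geometric}, $Y^k=U^1+\dots+U^k$ converges almost surely, uniformly on $[0,T]$, to a continuous adapted process $Y$, and
$$
|Y_t|\le KM_t\,e^{-a\sqrt{2\log M_t}},\qquad K:=C/(e^c-1).
$$
In particular $1+|Y_t|\le(1+K)M_t$, so that
$$
e^{a\sqrt{2\log(1+|Y_t|)}}\le e^{a\sqrt{2\log(1+K)}}\,e^{a\sqrt{2\log M_t}} .
$$
The product of these two displayed inequalities is \eqref{bound}.

\smallskip
{\it The process $Z$.} For an integer $m>M_0$, let $\sigma_m:=\inf\{t:M_t+A_t\ge m\}\wedge T$. On $[0,\sigma_m]$ we have $|U^k|\le\varepsilon_k:=Cme^{-ck}$, and $\int_0^{\sigma_m}h^k_s\,ds\le m$. It\^o's formula for $|U^k|^2$ and the inequality $2\gamma|U^k||V^k|\le2\gamma^2|U^k|^2+\frac12|V^k|^2$ give
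$$
\frac12\,\E\int_0^{\sigma_m}|V^k_s|^2ds\le(1+2\beta T+2\gamma^2T)\,\varepsilon_k^2+2m\,\varepsilon_k .
$$
The right-hand side decays geometrically in $k$, so $\sum_k\|V^k\|_{L^2(0,\sigma_m)}$ has finite expectation. Almost surely, $\sigma_m=T$ for large $m$. Hence $Z^k$ converges almost surely in $L^2(0,T)$ to the predictable process $Z:=\sum_kV^k$, which we set to $0$ where the series diverges.

Finally, let $k\to\infty$ in BSDE $(\xi^k,f^k)$. We have $\xi^k=\xi$ and $f^k=f$ as soon as $N_k>\eta$. The $ds$-integrals therefore converge almost surely, by \eqref{lip}, and the stochastic integrals converge in probability. Thus $(Y,Z)$ solves \eqref{bsde}.
\end{proof}

A second application of the lemma completes the proof of the theorem of Buckdahn, Hu and Tang.

\begin{theorem}\label{main}
Assume \eqref{lip}, and let $\E\,\psi_\mu\big(|\xi|+\int_0^T|f(t,0,0)|\,dt\big)<\infty$ for some $\mu>\gamma\sqrt T$. Then \eqref{bsde} has exactly one solution $(Y,Z)$ for which $\psi_a(|Y|)$ is of class $(D)$ for some $a>0$.
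\end{theorem}

\begin{proof}
Theorem \ref{existence} provides such a solution. Let $(Y,Z)$ and $(Y',Z')$ be two of them, let $a$ be the smaller of their two parameters, and put $R:=|Y|\vee|Y'|$. As $\psi_a$ increases with $a$, there is a constant $B\ge1$ such that $\E\psi_a(R_\tau)\le B$ for all stopping times $\tau\le T$.

Now write $N_k:=N_k(a)$ and $\tau_k:=\inf\{t:R_t\ge N_k\}\wedge T$. Take $k$ so large that $N_k$ exceeds $R_0$, which is almost surely constant. The process $U_t:=Y_{t\wedge\tau_k}-Y'_{t\wedge\tau_k}$ is bounded by $2N_k$, and Lemma \ref{key} applies to it with $V_t=(Z_t-Z'_t)\one_{\{t\le\tau_k\}}$ and $h=0$. On $\{\tau_k=T\}$ we have $U_T=0$. On $\{\tau_k<T\}$ we have $R_{\tau_k}=N_k$, so \eqref{levels} gives $|U_T|\le2e^{-a^2k}\psi_a(R_{\tau_k})$. Hence $\E|U_T|\le2Be^{-a^2k}$. Taking expectations in \eqref{holder} and using Jensen's inequality, we obtain
\begin{eqnarray*}
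\E\,|Y_{t\wedge\tau_k}-Y'_{t\wedge\tau_k}|&\le& e^{\beta T+k\gamma^2(T-t)/2}\,(2N_k)^{1/k}\left(2Be^{-a^2k}\right)^{1-1/k}\\
&\le&2B\,e^{\beta T+a^2}\,e^{-(a^2-\gamma^2(T-t))k/2}.
\end{eqnarray*}
If $T-t\le\delta:=a^2/(2\gamma^2)$, the last expression tends to $0$ as $k\to\infty$. Almost surely $\tau_k=T$ for large $k$, so Fatou's lemma and continuity show that $Y=Y'$ on $[(T-\delta)^+,T]$.

If $T>\delta$, the two solutions have the same value at $T-\delta$, and the argument applies on $[0,T-\delta]$ with the same $a$ and $\delta$. After finitely many repetitions, $Y=Y'$ on $[0,T]$. The quadratic variation $\int_0^T|Z_s-Z'_s|^2ds$ of $Y-Y'$ then vanishes, so $Z=Z'$.
\end{proof}

\begin{remark}\rm
Both theorems remain true for systems, that is, for $Y$ in $\R^n$ and $Z$ in $\R^{n\times d}$ with Euclidean norms. The result of \cite{PP90} holds in this setting, and we used $n=1$ only to prove Lemma \ref{key}. For general $n$ the lemma follows from an $L^p$ computation like that of \cite{BDHPS03}.

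Let $k\ge2$, $p:=k/(k-1)\in(1,2]$, $\kappa:=\beta+(k-1)\gamma^2/2$ and $\varepsilon>0$. Put $\rho:=(|U|^2+\varepsilon)^{1/2}$, $X:=\rho+\int_0^\cdot h_s\,ds$ and $\hat V:=U^\top V/\rho$, so that $|\hat V|\le|V|$. By It\^o's formula, $X$ has martingale part $\int\hat V\,dW$ and drift at least $-\beta X-\gamma|V|+(|V|^2-|\hat V|^2)/(2X)$. The drift of $X^p$ is therefore at least
$$
pX^{p-2}\left(-\beta X^2-\gamma X|V|+\frac{p-1}2|V|^2\right)\ge-p\kappa X^p .
$$
Since $X\in\mathcal S^2$, the process $e^{p\kappa t}X^p_t$ is a submartingale. Letting $\varepsilon\to0$ gives
$$
|U_t|\le e^{\kappa(T-t)}\left(\E_t[\zeta^p]\right)^{1/p}\le e^{\kappa(T-t)}N^{1/k}(\E_t\zeta)^{1-1/k}.
$$
This implies \eqref{holder} for $k\ge2$. Taking $k=2$ here and using $\zeta\le N$ gives \eqref{holder} for $k=1$.
\end{remark}

\end{document}
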